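\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{criterion}{Criterion}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\newcommand{\pb}{\mathbf{P}}
\newcommand{\qb}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sm}{\setminus}
\newcommand{\st}{\,:\,}
\newcommand{\cmp}{^{\mathrm{c}}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{On a Direct Proof of Gibbsianness Criteria\\ for Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short self-contained proof is given of the Dachian--Nahapetian
characterization of Gibbs random fields by one-point finite-conditional
distributions. The potential is read off the finite-dimensional distributions:
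each increment of their logarithms along a sequence of cubes is split into a
small term and a remote term. Neither the theory of specifications nor
M\"obius inversion is needed. The potential obtained is absolutely summable,
and the Kozlov--Sullivan theorem comes out as a by-product.

\bigskip
\centerline{\textbf{R\'esum\'e}}

\smallskip
\noindent
On donne une d\'emonstration courte et autonome de la caract\'erisation des
champs de Gibbs due \`a Dachian et Nahapetian. Le potentiel se lit sur les lois
fini-dimensionnelles~: chaque accroissement de leurs logarithmes le long d'une
suite de cubes est scind\'e en un terme petit et un terme lointain. Ce
potentiel est absolument sommable, et l'on retrouve au passage le th\'eor\`eme
de Kozlov--Sullivan.
\end{abstract}

\section*{Introduction}

For every random field, the conditional probability of a value at one site,
given the values in a growing finite volume, converges almost surely. Dachian
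and Nahapetian~\cite{DN} showed that, among strictly positive random fields
with finite state space, the Gibbs ones are exactly those for which this
convergence is uniform and the limit is strictly positive. They also gave
three forms of the condition in which the limit does not appear. These results
(Criteria~7 and~8 of~\cite{DN}) allow one to define Gibbs random fields without
potentials, a point of view which the same authors pursued in~\cite{DN2}.

The conditions involve only finite-dimensional distributions, but the proof
in~\cite{DN} goes through several infinite-volume objects. The limits are shown
to form a 1-specification. This is extended to a specification having the same
compatible random fields, and a potential is then supplied by the theorem of
Kozlov~\cite{kozl} and Sullivan~\cite{sull}. One of the three limit-free
conditions requires a further argument, based on almost sure convergence and
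compactness.

The Kozlov--Sullivan theorem is in turn usually proved by M\"obius inversion,
which yields a vacuum potential (see Georgii~\cite{geor}). For absolute
summability one then orders the sites and regroups this potential along a
separate sequence of volumes for each site (see Kozlov~\cite{kozl},
Le~Ny~\cite{leny} and, for an explicit telescoping form, Maes, Redig and
Van~Moffaert~\cite{MRV}). Another proof, which proceeds by successive
approximations and allows hard constraints, was given by Barbieri, G\'omez,
Marcus, Meyerovitch and Taati~\cite{BGMMT}.

The purpose of this note is to replace this entire chain, the Kozlov--Sullivan
theorem included, by one finite-volume construction. Along a sufficiently
sparse sequence of cubes $V_k$, the $k$-th increment of $-\ln\pb_{V_k}$ hardly
depends on the values near the origin. Freezing these values splits the
increment into a small function and a function of remote sites only. These two
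functions are taken as terms of the potential. Its sum over $V_k$ is then
\emph{exactly} $-\ln\pb_{V_k}$, so the Gibbs formulae follow in all volumes at
once and no consistency condition has to be verified. The rest of the proof is
the formula of total probability.

Notation is fixed in Section~\ref{P}. The averaging estimates and the
construction are given in Section~\ref{F}, and the criteria are deduced in
Section~\ref{GC}, which ends with an account of the ideas borrowed from earlier
work. The only probabilistic result used without proof is the martingale
convergence theorem.

\section{Preliminaries}
\label{P}

The setting and the terminology are those of~\cite{DN}.

\subsection{Random fields and their conditional distributions}

Let $\X$ be a non-empty finite set. For $S\subset\ZZ^\nu$, let $\E(S)$ be the
family of finite subsets of $S$ and $\E^*(S)$ the family of non-empty ones; the
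argument is omitted when $S=\ZZ^\nu$. Limits as $\Lambda\uparrow S$ are taken
along $\E^*(S)$ directed by inclusion. We write $t$ for $\{t\}$, $x_I$ for the
restriction of a configuration $x$ to $I$, and $xy$ for the concatenation of
configurations on disjoint sets. The spaces $\X^S$ are compact in the product
topology. A real function on $\X^S$ is \emph{local} if it depends on finitely
many sites, and \emph{quasilocal} if it is a uniform limit of local functions
or, which is the same, is (uniformly) continuous. The supremum norm is denoted
by $\|\cdot\|$.

A \emph{random field} is a probability measure $\pb$ on $\Omega=\X^{\ZZ^\nu}$,
and $\pb_S$ is its marginal on $\X^S$. It is \emph{strictly positive} if
$\pb_\Lambda(x)>0$ for all $\Lambda\in\E$ and $x\in\X^\Lambda$. In this case
its \emph{finite-conditional distribution} consists of the ratios
$$
q_\Lambda^{z}(x)=\frac{\pb_{\Lambda\cup J}(xz)}{\pb_J(z)}\,,\qquad
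\Lambda\in\E^*,\ J\in\E^*(\Lambda\cmp),\ x\in\X^\Lambda,\ z\in\X^J.
$$
The ratios with $|\Lambda|=1$ form the \emph{one-point finite-conditional
distribution}. It is \emph{uniformly nonnull} if $\inf_{J,z}q_t^z(x)>0$ for
each $t$ and $x$.

For an arbitrary random field $\pb$, probability distributions
$\qb_\Lambda^{\ov x}$ on $\X^\Lambda$, indexed by $\Lambda\in\E^*$ and
$\ov x\in\X^{\Lambda\cmp}$, form a \emph{version of conditional distribution}
of $\pb$ if
\begin{equation}
\label{cond}
\pb_{\Lambda\cup J}(xz)=\int_{\{\ov x\st\ov x_J=z\}}
\qb_\Lambda^{\ov x}(x)\;\pb_{\Lambda\cmp}(d\ov x)
\end{equation}
for all $J\in\E(\Lambda\cmp)$, $x\in\X^\Lambda$ and $z\in\X^J$. If $(V_k)$ is
any increasing sequence of finite sets with union $\ZZ^\nu$, then by the
martingale convergence theorem this is equivalent to
\begin{equation}
\label{mart}
\qb_\Lambda^{\ov x}(x)=\lim_{k\to\infty}q_\Lambda^{\ov x_{V_k\sm\Lambda}}(x)
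\quad\text{for $\pb_{\Lambda\cmp}$-almost all $\ov x$}
\end{equation}
(the ratios are always defined almost everywhere). Keeping only
$|\Lambda|=1$, one gets the notion of a \emph{version of one-point conditional
distribution}. A version is called quasilocal, or strictly positive, if all the
functions $\ov x\mapsto\qb_\Lambda^{\ov x}(x)$ are so.

\subsection{Potentials and Gibbs random fields}

A \emph{potential} is a family $\Phi=\{\Phi_A,\ A\in\E^*\}$ of real functions
on $\Omega$ such that $\Phi_A(\omega)$ depends only on $\omega_A$. Put
$$
U_{\Lambda,V}=\sum_{A\subset V\st A\cap\Lambda\ne\varnothing}\Phi_A
\qquad\text{and}\qquad
U_\Lambda=\lim_{V\uparrow\ZZ^\nu}U_{\Lambda,V}.
$$
The potential is \emph{uniformly convergent} if the limits $U_t$,
$t\in\ZZ^\nu$, exist uniformly on~$\Omega$. A \emph{Gibbs random field} is a
random field having a version of conditional distribution given by the Gibbs
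formulae
\begin{equation}
\label{gibbs}
\qb_\Lambda^{\ov x}(x)=\frac{\exp\bigl(-U_\Lambda(x\ov x)\bigr)}
{\sum_{y\in\X^\Lambda}\exp\bigl(-U_\Lambda(y\ov x)\bigr)}
\end{equation}
with a uniformly convergent potential.

A potential is \emph{absolutely summable} if
$\sum_{A\ni t}\|\Phi_A\|<\infty$ for every $t$. In this case the series
defining each $U_\Lambda$ converges uniformly, in any order of summation. The
potentials constructed below have this stronger property.

\section{Finite-volume framework}
\label{F}

This section contains the two tools of the proof: averaging over the
conditions, and splitting of increments.

\subsection{Comparison of one-point conditional probabilities\\
            by means of averaging}

Let $\pb$ be strictly positive, $t\in\ZZ^\nu$ and $x\in\X^t$. For
$\Lambda\in\E^*(t\cmp)$ put
\begin{align*}
c_{t,x}(\Lambda)&=\sup\bigl\{|q_t^y(x)-q_t^z(x)|\st
 y\in\X^I,\ z\in\X^J,\ y_\Lambda=z_\Lambda\bigr\},\\
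d_{t,x}(\Lambda)&=\sup\bigl\{|q_t^y(x)-q_t^z(x)|\st
 y,z\in\X^J,\ y_\Lambda=z_\Lambda\bigr\},\\
e_{t,x}(\Lambda)&=\sup\bigl\{|q_t^z(x)-q_t^{z_\Lambda}(x)|\st z\in\X^J\bigr\},
\end{align*}
where $I$ and $J$ run over all finite subsets of $t\cmp$ containing $\Lambda$.

\begin{proposition}
\label{P1}
One has $e_{t,x}\leq d_{t,x}\leq c_{t,x}\leq 2e_{t,x}$.
\end{proposition}

\begin{proof}
For $z\in\X^J$, the formula of total probability gives
$$
q_t^{z_\Lambda}(x)=\sum_{y\in\X^J\st y_\Lambda=z_\Lambda}
\frac{\pb_J(y)}{\pb_\Lambda(z_\Lambda)}\;q_t^y(x).
$$
This is an average of numbers lying within $d_{t,x}(\Lambda)$ of $q_t^z(x)$,
whence the first inequality. The second is obvious, and the third is the
triangle inequality through $q_t^{y_\Lambda}(x)=q_t^{z_\Lambda}(x)$.
\end{proof}

The same reasoning with infinite conditions is due to Sullivan~\cite{sull} and
is also used in~\cite{DN}. It gives the following.

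\begin{proposition}
\label{P2}
Let a random field $\pb$ have a strictly positive quasilocal version of
one-point conditional distribution. Then $\pb$ is strictly positive, its
one-point finite-conditional distribution is uniformly nonnull, and
$c_{t,x}(\Lambda)\to0$ as $\Lambda\uparrow t\cmp$ for all $t$ and $x$.
\end{proposition}

\begin{proof}
By compactness, there is $\alpha_t>0$ such that
$\qb_t^{\ov x}(x)\geq\alpha_t$ for all $x$ and $\ov x$. So~\eqref{cond} yields
$\pb_{t\cup J}(xz)\geq\alpha_t\pb_J(z)$. This gives strict positivity, by
induction starting from $J=\varnothing$, and then $q_t^z(x)\geq\alpha_t$.

Again by~\eqref{cond}, $q_t^z(x)$ is an average of $\qb_t^{\ov x}(x)$ over the
extensions $\ov x$ of~$z$. If $J\supset\Lambda$, it therefore lies between the
extreme values of this function on the cylinder
$\{\ov x\st\ov x_\Lambda=z_\Lambda\}$. Hence
$$
c_{t,x}(\Lambda)\leq\sup_{\ov x,\ov y\st\ov x_\Lambda=\ov y_\Lambda}
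\bigl|\qb_t^{\ov x}(x)-\qb_t^{\ov y}(x)\bigr|,
$$
which tends to zero by quasilocality.
\end{proof}

\subsection{Representation of finite-volume energies\\
            by means of a potential}

Let $B_n=\{-n,\ldots,n\}^\nu$, $n\geq1$. Fix any $\theta\in\Omega$, and let
$\pi_I\omega=\theta_I\,\omega_{I\cmp}$ be the configuration $\omega$ with its
values on $I$ replaced by those of $\theta$.

\begin{proposition}
\label{P3}
Let $H_n$, $n\geq1$, be real functions on $\Omega$ such that $H_n(\omega)$
depends only on $\omega_{B_n}$. Suppose that for every site $t$ the sequence
$H_n-H_n\circ\pi_t$ converges uniformly. Then there are integers
$1\leq n_1<n_2<\cdots$ and an absolutely summable potential $\Phi$ such that
$$
H_{n_k}=\sum_{A\in\E^*(B_{n_k})}\Phi_A,\qquad k\geq1.
$$
\end{proposition}

\begin{proof}
The sequence $H_n-H_n\circ\pi_I$ converges uniformly for every finite $I$. This
follows by induction from
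$$
H_n-H_n\circ\pi_{I\cup t}=(H_n-H_n\circ\pi_I)+(H_n-H_n\circ\pi_t)\circ\pi_I.
$$
So we can choose $1\leq n_1<n_2<\cdots$ such that any two of the functions
$H_n-H_n\circ\pi_{B_k}$, $n\geq n_k$, differ by at most $2^{-k}$. Putting
$V_k=B_{n_k}\supset B_k$ and $D_k=H_{n_{k+1}}-H_{n_k}$, we have
$\|D_k-D_k\circ\pi_{B_k}\|\leq2^{-k}$. Define $\Phi_{V_1}=H_{n_1}$,
\begin{equation}
\label{pot}
\Phi_{V_{k+1}}=D_k-D_k\circ\pi_{B_k},\qquad
\Phi_{V_{k+1}\sm B_k}=D_k\circ\pi_{B_k},\qquad k\geq1,
\end{equation}
and $\Phi_A=0$ for all other $A$. Each of these functions depends only on the
sites of the set indexing it, and in particular is bounded.

The shell $V_{k+1}\sm B_k$ misses the origin and contains $V_{k+1}\sm V_k$.
Thus all the sets used are distinct, and each of the two sets in~\eqref{pot}
lies in $V_m$ if and only if $k<m$. Therefore
$$
\sum_{A\in\E^*(V_m)}\Phi_A=H_{n_1}+\sum_{k<m}D_k=H_{n_m}.
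$$
Finally, $\sum_{A\ni t}\|\Phi_A\|<\infty$, because the cubes contribute at most
$\|H_{n_1}\|+1$, while $t$ lies in $B_k$ for all large $k$ and so belongs to
only finitely many shells.
\end{proof}

\section{Gibbsianness criteria}
\label{GC}

We first prove the main result of~\cite{DN}, and then show that the criteria
from which it was originally deduced follow as well.

\subsection{Criteria in terms of\\ one-point finite-conditional distribution}

For a strictly positive random field consider the following conditions, each
required to hold for all $t\in\ZZ^\nu$ and $x\in\X^t$, with
$\Lambda\uparrow t\cmp$:
\begin{itemize}
\item[\bf(A)] $q_t^{\ov x_\Lambda}(x)$ converges, uniformly in
$\ov x\in\X^{t\cmp}$, to a function of $\ov x$ bounded away from zero;
\item[\bf(B)] $q_t^{\ov x_\Lambda}(x)$ converges, uniformly in
$\ov x\in\X^{t\cmp}$, to a strictly positive function of $\ov x$;
\item[\bf(C)] $c_{t,x}(\Lambda)\to0$;
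\item[\bf(D)] $d_{t,x}(\Lambda)\to0$;
\item[\bf(E)] $e_{t,x}(\Lambda)\to0$.
\end{itemize}
Conditions (A) and (B) are equivalent, since a uniform limit of local functions
is continuous and so attains its minimum. Conditions (C), (D) and (E) are
equivalent by Proposition~\ref{P1}. Criteria~7 and~8 of~\cite{DN} now read as
follows.

\begin{criterion}[Dachian--Nahapetian]
\label{C1}
For a random field $\pb$ the following are equivalent:
\begin{itemize}
\item[\rm1)] $\pb$ is a Gibbs random field;
\item[\rm2)] $\pb$ is strictly positive, its one-point finite-conditional
distribution is uniformly nonnull, and it satisfies the equivalent conditions
{\rm(C)}, {\rm(D)},~{\rm(E)};
\item[\rm3)] $\pb$ is strictly positive and satisfies the equivalent conditions
{\rm(A)},~{\rm(B)}.
\end{itemize}
\end{criterion}

\begin{proof}
1)$\Rightarrow$2). The functions $U_t$ are uniform limits of local functions.
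So the one-point distributions~\eqref{gibbs} are quasilocal and strictly
positive, and Proposition~\ref{P2} applies.

\smallskip
2)$\Rightarrow$3). For $J\supset\Lambda$ and all $\ov x$ we have
$|q_t^{\ov x_J}(x)-q_t^{\ov x_\Lambda}(x)|\leq e_{t,x}(\Lambda)$. Hence (E)
gives uniform convergence by the Cauchy principle, and uniform nonnullness
bounds the limit away from zero.

\smallskip
3)$\Rightarrow$1). Put $H_n(\omega)=-\ln\pb_{B_n}(\omega_{B_n})$. Given $t$,
for all $n$ such that $t\in B_n$ we have
$$
H_n-H_n\circ\pi_t=(\ln g_n)\circ\pi_t-\ln g_n,\qquad\text{where}\quad
g_n(\omega)=q_t^{\omega_{B_n\sm t}}(\omega_t).
$$
By (A) and the finiteness of $\X$, the functions $g_n$ converge uniformly to a
function bounded away from zero, so $\ln g_n$ converges uniformly too.
Proposition~\ref{P3} thus provides an absolutely summable potential $\Phi$ and
cubes $V_k=B_{n_k}$ such that
\begin{equation}
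\label{exact}
\pb_{V_k}(\omega_{V_k})=\exp\Bigl(-\sum_{A\in\E^*(V_k)}\Phi_A(\omega)\Bigr),
\qquad\omega\in\Omega,\ k\geq1.
\end{equation}
Let $\Lambda\in\E^*$, $x\in\X^\Lambda$ and $\ov x\in\X^{\Lambda\cmp}$. As soon
as $V_k\supsetneq\Lambda$, cancelling the terms with
$A\cap\Lambda=\varnothing$ gives
\begin{equation}
\label{ratio}
q_\Lambda^{\ov x_{V_k\sm\Lambda}}(x)
=\frac{\pb_{V_k}(x\ov x_{V_k\sm\Lambda})}
{\sum\limits_{y\in\X^\Lambda}\pb_{V_k}(y\ov x_{V_k\sm\Lambda})}
=\frac{\exp\bigl(-U_{\Lambda,V_k}(x\ov x)\bigr)}
{\sum\limits_{y\in\X^\Lambda}\exp\bigl(-U_{\Lambda,V_k}(y\ov x)\bigr)}\,.
\end{equation}
As $k\to\infty$, this tends to~\eqref{gibbs} for every $\ov x$.
By~\eqref{mart}, the Gibbs formulae with potential $\Phi$ give a version of
conditional distribution of~$\pb$.
\end{proof}

The equivalence of 1) and 3) is also stated in~\cite{DN} as a representation
theorem. The above proof establishes it in the following sharper form.

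\begin{theorem}
A strictly positive random field satisfying {\rm(B)} is a Gibbs random field
with an absolutely summable potential, which vanishes except on cubes and
cubical shells and satisfies~\eqref{exact} along a sequence of cubes increasing
to $\ZZ^\nu$. Conversely, every Gibbs random field with a uniformly convergent
potential is strictly positive and satisfies~{\rm(B)}.
\end{theorem}

Note that, by~\eqref{exact}, the potential together with the cubes determines
the random field itself, even in the presence of a phase transition. As
in~\cite{DN}, no translation invariance is asserted. In fact, a translation
invariant Gibbs random field need not have any translation invariant absolutely
summable potential \cite[Theorem~1.1]{BGMMT}.

\subsection{Criteria in terms of\\ conditional distributions and specifications}

Nothing in this section is needed for Criterion~\ref{C1}. Since the implication
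1)$\Rightarrow$2) passes through the hypothesis of Proposition~\ref{P2}, that
hypothesis is itself equivalent to Gibbsianness. We have thus also proved
Criterion~5 of~\cite{DN}.

\begin{criterion}
Gibbs random fields are exactly the random fields admitting a strictly positive
quasilocal version of one-point conditional distribution.
\end{criterion}

Further, recall that a family of probability distributions
$\qb_\Lambda^{\ov x}$ is a \emph{specification} if
$\qb_V^{\ov x}(xz)=(\qb_V^{\ov x})_{V\sm\Lambda}(z)\,\qb_\Lambda^{z\ov x}(x)$
whenever $\Lambda\subset V$, $x\in\X^\Lambda$, $z\in\X^{V\sm\Lambda}$ and
$\ov x\in\X^{V\cmp}$.

\begin{criterion}[Kozlov--Sullivan]
The strictly positive quasilocal specifications are exactly the specifications
given by~\eqref{gibbs} with an absolutely summable potential.
\end{criterion}

\begin{proof}
For an absolutely summable potential the functions $U_\Lambda$ are continuous,
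so~\eqref{gibbs} is quasilocal and strictly positive. Conversely, take a
strictly positive quasilocal specification and, in the proof of
3)$\Rightarrow$1), replace $\pb_{B_n}$ by $\qb_{B_n}^{\theta_{B_n\cmp}}$. By
the definition of specification, $q_\Lambda^{\ov x_{B_n\sm\Lambda}}(x)$ is then
replaced by $\qb_\Lambda^{\ov x_{B_n\sm\Lambda}\theta_{B_n\cmp}}(x)$. By
quasilocality the latter converges uniformly to $\qb_\Lambda^{\ov x}(x)$, which
is bounded away from zero. Such convergence, for one-point $\Lambda$, is all
that was used to derive~\eqref{ratio}. Letting $k\to\infty$ in~\eqref{ratio},
we get~\eqref{gibbs} for every~$\ov x$.
\end{proof}

To conclude, let us indicate what is borrowed. The three criteria are known,
and Proposition~\ref{P2} is the argument of Sullivan~\cite[Lemma~1]{sull} as
applied in~\cite{DN}. Proposition~\ref{P1} is its finite-volume form; it
replaces the longest argument of~\cite{DN}, the proof of (D)$\Rightarrow$(C),
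and needs no compactness (it holds verbatim for countable~$\X$). The use of a
reference configuration, and of telescoping along sparse volumes to gain
summability, goes back to Kozlov~\cite{kozl}. The closest antecedent of
Proposition~\ref{P3} is the proof of Kozlov's theorem in~\cite{BGMMT}, from
which comes the idea of corrections that are either small or located away from
a prescribed finite set. There the corrections are built one after another to
approximate a given infinite-volume cocycle. The simplification offered here is
to apply the explicit splitting~\eqref{pot} to the finite-dimensional
distributions themselves, which turns the approximation scheme into the
identity~\eqref{exact}.

\begin{thebibliography}{9}

\bibitem{BGMMT}
S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch and S.~Taati,
Gibbsian representations of continuous specifications: the theorems of Kozlov
and Sullivan revisited, \emph{Comm. Math. Phys.} \textbf{382} (2021),
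1111--1164; arXiv:2001.03880.

\bibitem{DN}
S.~Dachian and B.S.~Nahapetian, On Gibbsianness of random fields,
arXiv:math/0609688 (2006); \emph{Markov Process. Related Fields} \textbf{15}
(2009), 81--104. Statements are numbered as in the preprint.

\bibitem{DN2}
S.~Dachian and B.S.~Nahapetian, On the relationship of energy and probability
in models of classical statistical physics, arXiv:1810.05388 (2018).

\bibitem{geor}
H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin,
1988.

\bibitem{kozl}
O.K.~Kozlov, Gibbs description of a system of random variables,
\emph{Problems Inform. Transmission} \textbf{10} (1974), 258--265.

\bibitem{leny}
A.~Le~Ny, Introduction to (generalized) Gibbs measures, arXiv:0712.1171 (2007).

\bibitem{MRV}
C.~Maes, F.~Redig and A.~Van~Moffaert, The restriction of the Ising model to a
layer, \emph{J. Statist. Phys.} \textbf{96} (1999), 69--107;
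arXiv:math/9810094.

\bibitem{sull}
W.G.~Sullivan, Potentials for almost Markovian random fields,
\emph{Comm. Math. Phys.} \textbf{33} (1973), 61--74.

\end{thebibliography}

\end{document}
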